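# The classical state complexity of EvenOdd: randomness, nondeterminism and alternation

Claude

*Autonomous unpublished manuscript*

## Abstract

Geffert and Yakaryılmaz proved that two-way nondeterministic automata need exactly $2^{k+1}$ states for the unary promise problem EvenOdd$(k)$, while one-way alternating automata need between $k+1$ and $11k-14$. They left the two-way probabilistic and two-way alternating cases open.

We prove that bounded-error two-way probabilistic automata need exactly $2^{k+1}$ states, whatever their running time. In fact, no two of the resources two-way motion, nondeterminism and randomness save a single state. With all three, six states suffice for every $k$. For alternating automata, one-way or two-way, the answer is $k+\Theta(\log k)$. We also show that determinizing Las Vegas automata on promise problems costs $\Theta(2^n)$ states.

## 1. Previous and new results

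Logarithms are binary. The problem $\mathrm{EO}_k=\text{EvenOdd}(k)$ asks us to accept $a^{j2^k}$ for even $j$ and to reject it for odd $j$. Write $\mathrm{MOD}_d=(a^d)^*$. Any automaton recognizing $\mathrm{MOD}_{2^{k+1}}$ solves $\mathrm{EO}_k$.

### Previous results

Ambainis and Yakaryılmaz [AY] showed that a two-state quantum automaton solves $\mathrm{EO}_k$, whereas deterministic automata (DFAs) need $2^{k+1}$ states. The same lower bound holds for bounded-error one-way probabilistic automata [RY]. Two-way deterministic automata were treated in [BMP].

Geffert and Yakaryılmaz [GY, §4] proved the bound $2^{k+1}$ for two-way nondeterministic automata (2NFAs). They showed that one-way alternating automata (1AFAs) need at least $k+1$ states, and that $11k-14$ suffice, or $7k+2$ with $\varepsilon$-moves. They asked two questions, which to my knowledge have remained open.

1. Can a bounded-error two-way probabilistic automaton (2PFA) use fewer than $2^{k+1}$ states?
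2. What is the lower bound for two-way alternating automata (2AFAs)?

Concerning the first question, Kaņeps [K] proved that bounded-error unary 2PFAs recognize only regular languages, but I know of no state bound for $\mathrm{EO}_k$ derived from this. Concerning the second, the standard conversion to an NFA for the complement (cf. [V]) gives about $k/2$.

### New results

An NPFA is an automaton with both nondeterministic and probabilistic moves [CHPW].

**Theorem 1.** Let $f(m)$ be the acceptance probability of $a^m$ for an $n$-state 2PFA or one-way NPFA. If $L$ is a positive multiple of $\operatorname{lcm}(1,\dots,n)$, then
$$f(m+L)-f(m)\longrightarrow0\qquad(m\to\infty).$$
Consequently, in both models with bounded error, $\mathrm{EO}_k$ needs exactly $2^{k+1}$ states, and $\mathrm{MOD}_d$ needs exactly $d$ states for every prime power $d$.

**Theorem 2.** For every $d\ge2$ and $\epsilon>0$, a six-state two-way NPFA with rational probabilities recognizes $\mathrm{MOD}_d$ with error at most $\epsilon$. In particular, six states suffice for every $\mathrm{EO}_k$.

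Define
$$\nu(k)=\min\Big\{n:\binom n{\lfloor n/2\rfloor}\ge2^{k+1}\Big\}=k+\tfrac12\log k+O(1).$$

**Theorem 3.**

- **(a)** Every 2AFA solving $\mathrm{EO}_k$ has at least $\nu(k)$ states, even if its transitions are arbitrary monotone Boolean functions. With such transitions, $\nu(k)$ states suffice, even one-way.
- **(b)** $\mathrm{MOD}_{2^{k+1}}$ is recognized by a 1AFA with $k+O(\log k)$ states, each existential or universal, and no $\varepsilon$-moves.

Thus the alternating complexity of $\mathrm{EO}_k$ in the models of [GY] is $k+\Theta(\log k)$. The gap between $n$-state unary 1AFAs and 2NFAs rises from $\Omega(2^{n/11})$ in [GY] to $2^n/n^{O(1)}$, and it now holds against 2PFAs too. The upper bound is $2^n$ [GY, Lemma 4.4], so this is optimal up to a polynomial factor.

The other exponential gap in [GY] is $\Omega(2^{n/4})$, between one-way Las Vegas automata and DFAs. We determine it up to a constant factor.

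**Theorem 4.** For $n\ge16$ and $0<p<1$, some promise problem over five letters is solved by an $n$-state one-way Las Vegas automaton with success probability $p$, but requires at least $2^{n-2}-1$ states in a complete DFA. Conversely, $2^n$ states always suffice.

This also corrects the upper bound $1+3^{(n-1)/3}$ stated in [GY, Corollary 3.4]. That proof treats a Las Vegas automaton as self-verifying, but outside the promise it may have both accepting and rejecting paths.

## 2. Models

The input $\vdash a^m\dashv$ occupies cells $0,\dots,m+1$. The head starts in cell $0$ and stays in this range.

In a two-way NPFA, each pair (state, symbol) accepts, rejects, or offers a finite nonempty set of actions. An action is a probability distribution on pairs (new state, head move in $\{-1,0,1\}$). Arbitrary real probabilities are allowed.

A strategy chooses actions knowing the input and the history. The acceptance probability $f(m)$ is the supremum over strategies, and infinite computations do not accept. Error $\epsilon<1/2$ means $f\ge1-\epsilon$ on yes-instances and $f\le\epsilon$ on no-instances.

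A 2PFA always has a single available action. A one-way NPFA never moves left, but may stay in place. Alternating automata are described in §5.

## 3. Proof of Theorem 1

The state bounds follow from the limit statement. If $n<2^{k+1}$, take $L=\operatorname{lcm}(1,\dots,2^{k+1}-1)$. This is an odd multiple of $2^k$, so adding $L$ turns every yes-instance into a no-instance, contradicting bounded error. Similarly, a prime power $d>n$ does not divide $\operatorname{lcm}(1,\dots,n)$. Cyclic DFAs give the matching upper bounds.

### 3.1 A ratio limit lemma

A 2PFA can amplify exponentially unlikely events. We therefore need to control ratios of probabilities, not just their limits.

Call a nonnegative sequence $(u_t)$ *tame* if either it is eventually zero, or it is eventually positive and $u_{t+1}/u_t$ converges to a number in $(0,\infty)$, called its *rate*.

Bounded nondecreasing nonnegative sequences are tame. Tame sequences are closed under products, and under quotients with eventually positive denominator. They are also closed under sums: equal rates are preserved, and if the rates differ, the sequence with smaller rate is negligible.

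**Lemma 5.** Let nonnegative matrices $B_t$ converge to a primitive matrix $B$. Let $(c_t)$ be tame, and let $e\ne0$ be a nonnegative row vector. If nonnegative row vectors satisfy
$$x_{t+1}=x_tB_t+c_te,$$
then every coordinate of $x_t$ is tame.

*Proof.* By Perron–Frobenius, there are $\lambda>0$, a positive column $r$ and a positive row $\ell$ with $Br=\lambda r$ and $(B/\lambda)^J\to r\ell$. Rescale $c_t$ and $e$ so that $er=1$, and put $s_t=x_tr$.

Since $B_tr=(\lambda+o(1))r$ coordinatewise,
$$s_{t+1}=\lambda_ts_t+c_t,\qquad\lambda_t\to\lambda.$$
So $s_t$ is eventually zero or eventually positive. In the first case we are done. Assume the second.

We claim that $c_t/s_t$ has a finite limit $\gamma\ge0$. This is clear if $c_t$ is eventually zero. Otherwise $\mu_t=c_{t+1}/c_t\to\mu>0$, and $\phi_t=s_t/c_t$ satisfies
$$\phi_{t+1}=(\lambda_t\phi_t+1)/\mu_t.$$
Comparison with constant-coefficient recurrences gives $\phi_t\to1/(\mu-\lambda)$ if $\mu>\lambda$, and $\phi_t\to\infty$ otherwise. This proves the claim. It follows that $s_t$ is tame with rate $\rho=\lambda+\gamma$.

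The vectors $y_t=x_t/s_t$ satisfy $y_tr=1$, so they are bounded. They also satisfy $y_{t+1}=(y_tB+\gamma e)/\rho+o(1)$. Hence, for fixed $J$,
$$y_{t+J}=y_t(B/\rho)^J+\frac\gamma\rho\,e\sum_{i<J}(B/\rho)^i+o(1).$$
Let $t\to\infty$ and then $J\to\infty$. If $\gamma=0$, we get $y_t\to\ell$. If $\gamma>0$, we get $y_t\to(\gamma/\rho)e\sum_{i\ge0}(B/\rho)^i$. Both limits are positive in every coordinate, so every coordinate of $x_t=s_ty_t$ is tame. ∎

**Lemma 6.** Let $H_1\le H_2\le\cdots$ be a bounded, entrywise nondecreasing sequence of nonnegative $n\times n$ matrices. Let $L$ be as in Theorem 1. For every $m_0\ge1$, each entry of $H_1H_2\cdots H_{m_0+tL}$ is tame in $t$.

*Proof.* Let $H=\lim H_j$. The matrices
$$A_t=H_{m_0+tL+1}\cdots H_{m_0+(t+1)L}$$
increase to $A=H^L$. Their entries are therefore tame, and vanish wherever those of $A$ do.

Each irreducible class of $H$ has period at most $n$, so its period divides $L$. Thus every strongly connected component of $A$ is primitive or is a single vertex without a loop.

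A row $v_t$ of the product satisfies $v_{t+1}=v_tA_t$. Induct over the components of $A$ in topological order. The restriction $x_t$ of $v_t$ to a component satisfies $x_{t+1}=x_tB_t+w_t$. Here $B_t$ is the corresponding diagonal block of $A_t$, and $w_t$ comes from earlier components, so its coordinates are tame.

For a loopless vertex, $x_{t+1}=w_t$. For a primitive component, linearity writes $x_t$ as a finite sum of sequences covered by Lemma 5, one for each coordinate of $w_t$. ∎

### 3.2 Two-way probabilistic automata

Fix $m_0\ge1$ and let $m=m_0+tL$. Consider an excursion that starts in cell $1$ in a given state and lasts until an endmarker is reached. We show that each possible outcome has a tame probability.

The following events have probabilities nondecreasing in $m$:

- returning to cell $0$ in a given state before visiting cell $m+1$;
- accepting before visiting either of these cells;
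- rejecting, or running forever, without visiting either of them.

Indeed, on the infinite tape $\vdash aaa\cdots$, each of these events grows with $m$. Their probabilities are thus tame.

The remaining outcomes cross the tape. On the infinite tape, let $H_j(q,q')$ be the probability, starting in state $q$ in cell $j$, of reaching cell $j+1$ before cell $0$ and first arriving there in state $q'$. Translating paths one cell to the right shows that $H_j\le H_{j+1}$. By the strong Markov property, the crossing probabilities are the entries of $H_1\cdots H_m$. They are tame by Lemma 6.

Excursions starting in cell $m$ are symmetric.

Now observe the automaton only at the endmarkers. This gives a Markov chain on the $2n$ endmarker configurations, a fresh start vertex, and absorbing vertices *acc* and *rej*. An infinite excursion counts as a transition to *rej*. All transition probabilities $p(i,j)$ are tame in $t$.

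Eliminate the endmarker configurations one at a time. To eliminate $z$, put $\sigma=\sum_{j\ne z}p(z,j)$, which is tame.

- If $\sigma$ is eventually zero, redirect all transitions into $z$ to *rej*.
- Otherwise, replace $p(i,j)$ by $p(i,j)+p(i,z)p(z,j)/\sigma$ for all $i,j\ne z$.

For large $t$, each step preserves the acceptance probability. No subtraction occurs, so each step also preserves tameness. Hence $f(m_0+tL)$ is tame.

A bounded tame sequence either tends to zero or has rate $1$. In both cases its consecutive differences tend to zero. Taking $m_0=1,\dots,L$ proves the theorem for 2PFAs.

This also recovers the 2NFA bound of [GY]. Give every transition a positive probability. Then tameness says that acceptance is eventually constant on each residue class modulo $L$.

### 3.3 One-way NPFAs

This case is a form of the known periodicity of undiscounted value iteration [SF, AG]. We give a direct proof.

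Let $v_m(q)$ be the optimal acceptance probability from state $q$ with $m$ letters remaining. A visit to one cell is a finite Markov decision process with nonnegative terminal payoffs. Such a process has an optimal deterministic memoryless strategy [P, Ch. 7]. Therefore $v_{m+1}=F(v_m)$, where
$$F(v)(q)=\max_{(c,p)\in\mathcal A_q}(c+p\cdot v).$$
Each $\mathcal A_q$ is finite, and its elements satisfy $c\ge0$, $p\ge0$ and $c+\sum_{q'}p(q')\le1$. The visit to $\vdash$ expresses $f(m)$ as a maximum of the same form in $v_m$. So it suffices to prove $v_{m+L}-v_m\to0$.

Suppose this fails. Then, for $D=L$ or $D=-L$,
$$\delta=\limsup_m\max_q\big(v_m(q)-v_{m+D}(q)\big)>0.$$
A diagonal subsequence gives vectors $z_i=\lim_tv_{m_t+i}$, for $i\in\mathbb Z$, such that $z_{i+1}=F(z_i)$ and $\Delta_i:=z_i-z_{i+D}\le\delta$, with equality in some coordinate of $\Delta_0$.

Put $S_i=\{q:\Delta_i(q)=\delta\}$. If $q\in S_i$ and $(c,p)$ attains the maximum in $F(z_{i-1})(q)$, then
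$$\delta=\Delta_i(q)\le p\cdot\Delta_{i-1}\le\delta.$$
Thus $p$ is a probability vector supported on $S_{i-1}$, and $c=0$. In particular, $S_i\ne\emptyset$ for all $i\le0$.

Let $C$ be the set of states belonging to $S_i$ for infinitely many $i\le0$. For each $q\in C$, choose a vector $p$ that arises as above for infinitely many such $i$. These vectors are supported on $C$ and form a stochastic matrix. Let $P$ be its restriction to a closed irreducible class $C'$, with stationary distribution $\pi>0$. From now on, restrict all vectors to $C'$.

We have $z_{i+1}\ge Pz_i$. The sequence $\pi z_i$ is therefore nondecreasing and bounded, so $z_{i+1}-Pz_i\to0$ as $i\to-\infty$. For fixed $J$ it follows that
$$z_{i+L}-z_i=(P^{J+L}-P^J)z_{i-J}+o(1)\qquad(i\to-\infty).$$
The period of $P$ divides $L$, so $P^{J+L}-P^J\to0$ as $J\to\infty$. Hence $\Delta_i\to0$ on $C'$ as $i\to-\infty$, contradicting $C'\subseteq C$. ∎

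## 4. Proof of Theorem 2

We prove a more general statement. Let $\|y\|$ be the distance from $y$ to the nearest integer. Fix $0<\alpha<1$ and $0\le u<v\le1/2$. We construct a six-state automaton for the promise problem
$$\text{yes: }\|\alpha m\|\le u,\qquad\text{no: }\|\alpha m\|\ge v.\tag{1}$$
The language $\mathrm{MOD}_d$ is the case $\alpha=v=1/d$, $u=0$.

The construction uses Freivalds' repeated comparison of small probabilities [F]. Nondeterminism selects a tape position, as in Dwork and Stockmeyer [DS]. Parameters are stored in transition probabilities, as in [YS].

We may assume that $\epsilon<1/2$ is rational. Put $\eta=\epsilon/2$, and choose $x\in(0,1)$ with $\eta x^{-(v-u)}\ge1/\epsilon$. The states are as follows. The head stays in place unless a move is specified.

- **back** (initial). Move left to $\vdash$. There, with probability $1/2$ enter **guess**. Otherwise enter **sweep** and move right.
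- **sweep.** On $a$, move right with probability $x$, and otherwise enter **back**. On $\dashv$, accept.
- **guess.** On $\vdash$ or $a$, nondeterministically either move right or enter **branch**. On $\dashv$, move left and enter **branch**.
- **branch.** With probability $\eta x^{u/\alpha}$, enter **left**. With probability $\eta x^{u/(1-\alpha)}$, enter **right** and move right. Otherwise enter **back**.
- **left.** On $a$, move left with probability $x^{1/\alpha}$, and otherwise enter **back**. On $\vdash$, reject.
- **right.** On $a$, move right with probability $x^{1/(1-\alpha)}$, and otherwise enter **back**. On $\dashv$, reject.

A round begins whenever the automaton is in **back** on $\vdash$. Every round is finite and accepts with probability $x^m/2$. So the automaton halts almost surely under every strategy.

The only nondeterministic choice in a round is the cell $j\in\{0,\dots,m\}$ in which **branch** is entered. Put $\theta=j-\alpha m$. With this choice, the round rejects with probability
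$$\frac\eta2\Big(x^{(u+j)/\alpha}+x^{(u+m-j)/(1-\alpha)}\Big)=\frac{x^m}2\,g(\theta),$$
where
$$g(\theta)=\eta\Big(x^{(u+\theta)/\alpha}+x^{(u-\theta)/(1-\alpha)}\Big).$$

On a yes-instance, always choose an integer $j$ nearest to $\alpha m$. Then $|\theta|\le u$, so $g(\theta)\le2\eta=\epsilon$. The acceptance probability is at least $1/(1+\epsilon)\ge1-\epsilon$.

On a no-instance, every $j$ has $|\theta|\ge v$. One of the two exponents is then at most $-(v-u)$, so $g(\theta)\ge1/\epsilon$. Conditional on any earlier history, a round accepts with at most $\epsilon$ times the probability that it rejects. The total acceptance probability is therefore at most $\epsilon$.

For $\mathrm{MOD}_d$, take $x=y^{d-1}$ with $y$ a small positive rational. All probabilities are then rational. ∎

**Corollary 7.** If $\alpha$ is irrational and $0<u<v<1/2$, then problem (1) is solved by a six-state two-way NPFA, but by no bounded-error 2PFA.

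*Proof.* Given $n$, choose a multiple $L$ of $\operatorname{lcm}(1,\dots,n)$ with $\|\alpha L\|>v$. Infinitely many $m$ satisfy $\|\alpha m\|\le\min(u,\|\alpha L\|-v)$. For these, $m$ is a yes-instance and $m+L$ is a no-instance. Apply Theorem 1. ∎

Gainutdinova and Yakaryılmaz [GaY] proved this impossibility for one-way probabilistic automata, in the case $v=1/2-u$.

## 5. Proof of Theorem 3(a)

Let $Q$ be the set of $n$ states. The transitions on $a$ define a monotone map $\Phi:(2^Q)^3\to2^Q$. Here $\Phi(X,Y,Z)$ is the set of states whose transition condition holds when $X,Y,Z$ are the winning states in the left, current and right cells. The endmarkers have similar maps with two arguments. Existential and universal states correspond to OR and AND conditions, and halting corresponds to constants.

Call a triple $(X,Y,Z)$ *good* if $\Phi(X,Y,Z)\subseteq Y$. A labelling $X_0,\dots,X_{m+1}$ of the cells is *closed* if all consecutive triples are good and the analogous inclusions hold at the endmarkers. The winning configurations form the least closed labelling. Thus $a^m$ is rejected exactly when some closed labelling omits the initial state from $X_0$.

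Monotonicity gives two properties.

- **(G1)** The coordinatewise intersection of two good triples is good.
- **(G2)** A good triple stays good when its outer sets are made smaller.

Let $G$ be the digraph on pairs of subsets of $Q$ with an edge $(X,Y)\to(Y,Z)$ for each good triple. Then $a^m$ is rejected exactly when $G$ has a walk of length $m$ between two fixed sets of vertices.

The *period* of a strongly connected component containing a cycle is the gcd of the lengths of its closed walks. The next lemma extends to two-way automata the classical fact that a cycle of a monotone map is an antichain.

**Lemma 8.** Every such component $C$ of $G$ has period $p\le\binom n{\lfloor n/2\rfloor}$.

*Proof.* Fix a length $M\ge2$ of some closed walk in $C$. Write closed walks of this length as $M$-periodic sequences $(X_i)_{i\in\mathbb Z}$ of sets. Choose one in $C$ that minimizes $\sum_{0\le i<M}|X_i|$.

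We claim that $X_i\not\subseteq X_j$ whenever $0<|i-j|<p$. Otherwise, after a shift, $X_0\subseteq X_d$ for some $0<|d|<p$. Put $Z_i=X_i\cap X_{i+d}$. By (G1), $(Z_i)$ is a closed walk of length $M$.

Since $Z_0=X_0$ and $Z_M=X_M$, property (G2) shows that
$$X_{-1},Z_0,Z_1,\dots,Z_M,X_{M+1}$$
describes a walk. It starts and ends in $C$ and passes through $(Z_0,Z_1)$. Hence the closed walk $(Z_i)$ lies in $C$.

By minimality, $Z_i=X_i$, so $X_i\subseteq X_{i+d}$ for all $i$. Periodicity forces equality. This gives a closed walk of length $|d|<p$ in $C$, a contradiction.

So $X_0,\dots,X_{p-1}$ form an antichain of $p$ sets, and Sperner's theorem gives the bound. ∎

Suppose that $n<\nu(k)$. Then all periods of $G$ divide $L=\operatorname{lcm}(1,\dots,2^{k+1}-1)$.

Take a no-instance of length $m\ge4^n$. Its rejecting walk repeats a vertex. That vertex has closed walks of length $tL$ for all sufficiently large $t$, so $a^{m+tL}$ is rejected. For odd $t$ this is a yes-instance, a contradiction.

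For the upper bound, let $n=\nu(k)$. Choose distinct sets $S_i\subseteq Q$ of size $\lfloor n/2\rfloor$, indexed modulo $2^{k+1}$. The monotone map
$$F(X)=\bigcup\{S_{i+1}:S_i\subseteq X\}$$
sends $S_i$ to $S_{i+1}$. Use $F$ as the one-way transition map and $S_0$ as the set of accepting states. The states from which $a^m$ is accepted are then exactly those in $S_m$. Choose the initial state in $S_0\setminus S_{2^k}$. ∎

## 6. Proof of Theorem 3(b)

A *network* consists of Boolean nodes updated synchronously, each to the AND or the OR of a nonempty set of nodes. It defines a 1AFA. The AND nodes are universal states, the OR nodes are existential states, the inputs of a node are its successors, and the nodes initially equal to $1$ are accepting. Node $q$ is $1$ at time $m$ exactly when $a^m$ is accepted from $q$.

It therefore suffices to build a network of $k+O(\log k)$ nodes in which some node is $1$ exactly at the times $t_0+j2^{k+1}$, $j\ge0$. We then start from the configuration at time $t_0$. We may assume that $k$ is large.

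We use a rotating memory with a small processor. This idea comes from Enciso and Just [EJ] (see also [JM]), who obtained cycles of length $c^n$ for every $c<2$. We need a prescribed period and only logarithmic overhead. The obstacle is that there is no negation, and no room to store the complement of every bit.

### 6.1 Programs with blind memory

A *program* is a deterministic Turing machine, independent of $k$, with a work tape of $O(\log k)$ cells. It controls *blind* bits $x_0,\dots,x_{N-1}$ and a blind accumulator $A$, where $N\ge3$ is odd and $N=O(k)$. All initial contents may depend on $k$.

The program issues an infinite sequence of instructions. Instruction number $\tau$ refers to $x=x_{\tau\bmod N}$ and is one of
$$\textsf{skip},\quad A:=0,\quad A:=1,\quad A:=A\wedge x,\quad A:=A\vee x,\quad x:=A,\quad\textsf{signal},\quad\textsf{read}.$$
The instruction $\textsf{read}$ is allowed **only when $A=\neg x$**, and returns $x$ to the machine. No other instruction returns information.

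**Lemma 9.** There is a power of two $T=k^{O(1)}$, depending only on the machine and its tape length, with the following property. Some network of $N+O(\log k)$ nodes has a node that is $1$ exactly at the times $t_1+2T\tau$ for which instruction $\tau$ is $\textsf{signal}$. Here $t_1$ is a fixed offset.

*Proof.* We first build an intermediate system of $O(\log k)$ Boolean *variables* and $N$ memory cells. At step $s$, memory cell $s\bmod N$ is *visible*. Each variable is updated by a monotone function of $O(1)$ variables and the visible cell. The visible value $x$ is replaced by $(x\wedge\kappa)\vee\omega$, where $\kappa$ and $\omega$ are two of the variables.

Represent an ordinary bit $b$ by the pair of variables $(b,\neg b)$. Any function of $O(1)$ ordinary bits, and its negation, is a monotone function of these pairs. So the usual cell-by-cell simulation of the Turing machine uses $O(\log k)$ variables.

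A timer that pulses once every $T=2^e$ steps uses $O(e)$ ordinary bits:
$$c_0=1,\qquad b_i:=b_i\oplus c_i,\qquad c_{i+1}:=b_i\wedge c_i\qquad(0\le i<e).$$
Each stage passes on every second pulse. Start the timer just after a pulse of $c_e$.

Arrange that the machine issues each instruction from its first tape cell and waits there for a pulse. The instruction is then executed in a fixed number of steps. The machine cannot repeat a configuration while computing its next instruction. Hence it is always ready in time if $T$ exceeds its number of configurations by a suitable constant.

Instruction $\tau$ thus acts at step $s_0+T\tau$, for a fixed $s_0$. Since $\gcd(T,N)=1$, we can name the memory cells so that the cell visible at this step is $x_{\tau\bmod N}$.

The instructions are implemented as follows.

- The accumulator is a single variable. For each instruction, its update is monotone in $A$ and $x$.
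- Normally $(\kappa,\omega)=(1,0)$. For $x:=A$, this pair is loaded with $(0,A)$ for the one relevant step.
- For $\textsf{read}$, copy $(x,A)$ into the pair representing an ordinary bit. This is valid because $A=\neg x$.
- For $\textsf{signal}$, set an output variable to $1$ for one step.

We now turn this system into a network, with step $s$ at time $2s$. Two nodes that copy each other provide a node $\varphi$ equal to $1$ exactly at even times. A self-copying node provides the constant $0$.

Write each update in monotone disjunctive normal form. Each term becomes an AND node, initially $0$, with $\varphi$ as an extra input. Each variable becomes the OR of its terms and the constant $0$. The variables then have their intended values at even times and are $0$ at odd times. Give $\kappa$ the extra OR-input $\varphi$, so that it is $1$ at odd times instead.

The memory is a ring $y_0,\dots,y_{N-1}$ with $y_i:=y_{i-1}$, indices modulo $N$, except that
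$$y_1:=y_0\wedge\kappa,\qquad y_2:=y_1\vee\omega',\qquad\omega':=\omega,$$
where $\omega'$ is one more node. Thus
$$y_0(t+N)=(y_0(t)\wedge\kappa(t))\vee\omega(t).$$
A circuit of the ring that starts at an odd time changes nothing. Since $N$ is odd,
$$y_0(2(s+N))=(y_0(2s)\wedge\kappa(2s))\vee\omega(2s).$$
Also, $y_0(0),y_0(2),\dots,y_0(2N-2)$ are the initial ring values in some order. So $y_0(2s)$ serves as the visible cell, with arbitrary initial memory contents. ∎

A program can keep $\tau\bmod N$ on its tape and skip to any cell. Using $O(N)$ instructions, it can therefore set a blind cell to a constant, or to the AND or OR of two blind cells. It can read a cell once it has computed that cell's complement.

### 6.2 Reading a block of known weight

Consider a block $z$ of at most $B=2^h$ blind bits, where $1\le h=O(\log k)$. Suppose its number of ones, $w$, is on the work tape. Let $\mathrm{Th}_w$ mean "at least $w$ ones".

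Obtain $z'$ from $z$ by replacing $z_i$ with $0$ and padding with zeros to length $B$. Then
$$\neg z_i=\mathrm{Th}_w(z').$$
This is Berkowitz's pseudo-complement [B]. For strings $U,V$ of length at most $B/2$ and every integer $w$,
$$\mathrm{Th}_w(UV)=\bigvee_{j=0}^{B-1}\big(\mathrm{Th}_j(U)\wedge\mathrm{Th}_{w-j}(V)\big).$$

Halving $h$ times gives a monotone formula of depth $2h$ for $\neg z_i$. Its leaves are indexed, in order, by all strings $\lambda$ of $h(h+1)$ bits: each halving contributes $h$ bits for $j$ and one bit for the half. Each leaf is a constant or a bit of $z$. The machine can determine which in space $O(\log k)$, scanning $\lambda$ while maintaining the current interval and threshold.

Allocate one blind scratch cell to each of the $2h$ gate levels. To *process leaf $\lambda$*, do the following.

1. For each ancestor whose first leaf is $\lambda$, initialize its level's cell to $0$ for OR or $1$ for AND.
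2. Combine the leaf into its parent's cell.
3. Going upwards, for each non-root ancestor whose last leaf is $\lambda$, combine its cell into its parent's cell.

The first-leaf and last-leaf tests ask whether a suffix of $\lambda$ is all zeros or all ones.

After all leaves have been processed in order, the root cell holds $\neg z_i$. The machine can then read $z_i$, overwrite it, and update $w$.

Processing one leaf takes $O(\log k)$ work space. It needs access to individual bits of $\lambda$, but **$\lambda$ need not be stored on the work tape**.

### 6.3 The counter

For a block of $k$ bits, a leaf index has $\Theta(\log^2k)$ bits, which is too much overhead. We avoid this cost by using the low-order bits of the counter itself as the leaf index.

Put $h=\lceil\log k\rceil$ and $c=h(h+2)$. Use a block $X$ of $c$ bits and a block $Y$ of $b\le k$ bits, with $b$ chosen below. Both are initially zero. Each has its own scratch cells, and both weights are kept on the work tape. Add a cell if necessary to make $N$ odd. Then $N=b+c+O(\log k)$.

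The leaf indices for reading $X$ have $O((\log\log k)^2)$ bits and fit on the work tape. So the program can read and write $X$ freely.

The program keeps a bit *carry* on its tape and repeats the following round.

1. Regard $X$ as a pair $(i,\lambda)$, where $i$ consists of the $h$ most significant bits. If $X=0$, set $\mathit{carry}:=1$.
2. If $i<b$, process leaf $\lambda$ of the formula for $\neg Y_i$. If this is the last leaf, read $Y_i$, set $(Y_i,\mathit{carry}):=(Y_i\oplus\mathit{carry},\,Y_i\wedge\mathit{carry})$, and update the weight of $Y$.
3. Increment $X$ modulo $2^c$.
4. Pad the round with $\textsf{skip}$ to exactly $R$ instructions. If now $X=0$ and $\mathit{carry}=1$, make the last instruction $\textsf{signal}$ instead.

Steps 1–3 issue $k^{O(1)}$ instructions. We can therefore fix a power of two $R=k^{O(1)}$ and a tape length $O(\log k)$ that work for all $b\le k$. The number $T$ of Lemma 9 is then also independent of $b$.

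During one full cycle of $X$, the bits $Y_0,\dots,Y_{b-1}$ are read and updated in order, and $Y$ does not change during any single formula evaluation. Thus each cycle increments $Y$ modulo $2^b$. A signal occurs exactly on overflow, once every $2^{b+c}$ rounds.

In the network, consecutive signals are therefore $2TR\,2^{b+c}$ time units apart. Choose
$$b=k-c-\log(TR),$$
which is positive for large $k$. The period is then $2^{k+1}$, and the number of nodes is $b+c+O(\log k)\le k+O(\log k)$. ∎

## 7. Proof of Theorem 4

A Las Vegas automaton has accepting, rejecting and neutral states. On promised inputs it never gives the wrong answer, and gives the right answer with probability at least $p$. The subset construction decides whether acceptance has positive probability, so $2^n$ deterministic states suffice.

For the lower bound, put $s=n-2\ge14$. Use neutral states $1,\dots,s$, with initial state $1$, and absorbing states *acc* and *rej*. The five letters act as follows.

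- Three deterministic letters generate all maps of $\{1,\dots,s\}$ to itself.
- One letter sends $1$ to $1$ or $2$ with equal probability and fixes the other states.
- The letter $\#$ sends $1$ to *acc*, $2$ to *rej*, and every other neutral state to $1$.

The yes-instances are the words accepted with probability at least $p$ and never rejected. The no-instances are defined symmetrically. The automaton solves this problem by definition.

For a $\#$-free word $u$, let its *support* be the set of states reachable from $1$ on $u$. Conjugating the random letter by permutations gives, for any $i\ne j$, a word that adds $j$ to every support containing $i$ and leaves the other supports unchanged. This has two consequences.

- Every nonempty subset of $\{1,\dots,s\}$ is a support.
- If $\emptyset\ne S\subsetneq T$ and $\emptyset\ne A\subsetneq B$, a single word transforms $S$ into $A$ and $T$ into $B$. Map $S$ to a point of $A$ and everything else to a point of $B\setminus A$. Then grow these two points into $A$ and $B\setminus A$.

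Suppose a complete DFA with fewer than $2^s-1$ states solves the problem. Fix any of its states $q$. We claim that two $\#$-free words with incomparable supports lead from $q$ to the same state.

By pigeonhole, two words with distinct supports $S,T$ do so. If these are incomparable, we are done. Otherwise assume $S\subsetneq T$. By appending a common word, we obtain for every pair $\emptyset\ne A\subsetneq B$ a DFA state reached from $q$ both with support $A$ and with support $B$.

Consider the pairs with $|A|=\lfloor s/3\rfloor$ and $|B|=\lfloor2s/3\rfloor$. Their number is the largest trinomial coefficient, which is at least $3^s/(s+1)^2>2^s$. So two distinct pairs share a DFA state. They differ in $A$ or in $B$, giving distinct supports of equal size. This proves the claim.

Let the incomparable supports be $S$ and $T$. Append a word that maps $S\setminus T$ to $1$, $T\setminus S$ to $2$, and everything else to $3$. Then append $\#$. We obtain words $u_q$ and $v_q$ that lead from $q$ to the same DFA state.

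From state $1$, the Las Vegas automaton accepts on $u_q$ with positive probability and otherwise returns to $1$. On $v_q$ it rejects with positive probability and otherwise returns to $1$. Let $\delta>0$ be the least of these probabilities over all $q$.

We finish by amplification, as in [GY, §5]. Let $q_1$ be the initial DFA state, and let $q_{i+1}$ be the common successor of $q_i$ under $u_{q_i}$ and $v_{q_i}$. Choose $r$ with $(1-\delta)^r\le1-p$. Then $u_{q_1}\cdots u_{q_r}$ is a yes-instance and $v_{q_1}\cdots v_{q_r}$ is a no-instance. Both lead to $q_{r+1}$, a contradiction. ∎

## 8. Remaining questions

For automata with only existential and universal states, we have not determined the constant in the $\Theta(\log k)$ term. The six-state automaton has exponential expected running time. We do not know whether two-way NPFAs running in polynomial expected time can save states on $\mathrm{EO}_k$.

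## References

- [AG] M. Akian, S. Gaubert. Spectral theorem for convex monotone homogeneous maps, and ergodic control. *Nonlinear Analysis* 52 (2003).
- [AY] A. Ambainis, A. Yakaryılmaz. Superiority of exact quantum automata for promise problems. *Inf. Process. Lett.* 112 (2012).
- [B] S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
- [BMP] M. P. Bianchi, C. Mereghetti, B. Palano. Complexity of promise problems on classical and quantum automata. LNCS 8808, 2014.
- [CHPW] A. Condon, L. Hellerstein, S. Pottle, A. Wigderson. On the power of finite automata with both nondeterministic and probabilistic states. *SIAM J. Comput.* 27 (1998).
- [DS] C. Dwork, L. Stockmeyer. Finite state verifiers I: The power of interaction. *J. ACM* 39 (1992).
- [EJ] G. Enciso, W. Just. Large attractors in cooperative bi-quadratic Boolean networks, Parts I and II. Part II: arXiv:0801.4556.
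- [F] R. Freivalds. Probabilistic two-way machines. MFCS 1981.
- [GaY] A. Gainutdinova, A. Yakaryılmaz. Unary probabilistic and quantum automata on promise problems. arXiv:1502.01462.
- [GY] V. Geffert, A. Yakaryılmaz. Classical automata on promise problems. *DMTCS* 17 (2015); arXiv:1405.6671. Numbering follows the arXiv version.
- [JM] W. Just, M. Malicki. Cooperative Boolean systems with generically long attractors I. arXiv:1302.3008.
- [K] J. Kaņeps. Regularity of one-letter languages acceptable by 2-way finite probabilistic automata. FCT 1991.
- [P] M. Puterman. *Markov Decision Processes*. Wiley, 1994.
- [RY] J. Rashid, A. Yakaryılmaz. Implications of quantum automata for contextuality. CIAA 2014.
- [SF] P. Schweitzer, A. Federgruen. The asymptotic behavior of undiscounted value iteration in Markov decision problems. *Math. Oper. Res.* 2 (1977).
- [V] M. Vardi. A note on the reduction of two-way automata to one-way automata. *Inf. Process. Lett.* 30 (1989).
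- [YS] A. Yakaryılmaz, A. C. C. Say. Succinctness of two-way probabilistic and quantum finite automata. *DMTCS* 12(4) (2010).
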